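\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\F{\mathbb F}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\O{\Omega}
\def\rk{{\rm rk}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Cl{{\rm Cl}}
\def\pf{{\it Proof. }$\;\;$}
\def\no{\noindent}
\def\hal{\unskip\nobreak\hfil\penalty50\hskip10pt\hbox{}\nobreak
\hfill\vrule height 5pt width 6pt depth 1pt\par\vskip 2mm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Primitive permutation groups with few subdegrees and linear groups with few orbit sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite non-regular transitive group is $\frac32$-transitive if its nontrivial subdegrees take a single value. We prove a structure theorem for the finite primitive groups whose subdegrees take at most $m$ values, where $m$ is arbitrary. Either the point stabilizer has $r$-rank bounded in terms of $m$ for all primes $r$ but one, or the group is built from a bounded number of natural actions of alternating or classical groups. The affine case is a theorem on irreducible linear groups with at most $m$ orbit sizes. It follows that $m$ bounds the number of non-abelian composition factors of the point stabilizer, and that the number of character degrees of a soluble group $G$ bounds the rank of $G/F(G)$.
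\end{abstract}

\section{Introduction}

By the {\it subdegrees} of a transitive permutation group $G$ on a finite set $\O$ we mean the sizes of the orbits of a stabilizer $G_\a$ on $\O\setminus\{\a\}$. The non-regular groups in which only one size occurs are Wielandt's $\frac32$-transitive groups \cite[\S 10]{W}. Their determination took half a century. Passman \cite{pass1,pass2} found the soluble ones, and the non-affine primitive ones were found in \cite{3half}. The affine case asks for the linear groups with only one orbit size on the set $V^\sharp$ of nonzero vectors. It was settled in \cite{arith} for groups of order divisible by the characteristic, and finally by Liebeck, Praeger and Saxl \cite{LPS} for the rest.

This work raises the general question of how far the number of different subdegrees controls a primitive group. Much is known when the number of {\it orbits} of $G_\a$ is bounded (see \cite{Cam,Lie,Sei}). A bound on the number of orbit {\it sizes} is a far weaker hypothesis, as Frobenius groups already show. The closest result known to us is due to Keller \cite{Kel}, who bounded the derived length of a soluble coprime linear group logarithmically in its number of orbit sizes.

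Here we treat all primitive groups and any number of subdegrees. For a prime $r$, let $\rk_r(X)$ denote the largest rank of an elementary abelian $r$-subgroup of a group $X$. We begin with linear groups.

\begin{theorem}\label{linear}
There is a function $f$ with the following property. Let $G\le GL(V)=GL_d(p)$ ($p$ prime) be irreducible, with at most $m$ different orbit sizes on $V^\sharp$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\rk_r(G)\le f(m)$ for all primes $r\ne p$;
\item[(ii)] $G$ preserves a decomposition $V=W_1\oplus\cdots\oplus W_k$ with $1\le k\le f(m)$; the group induced on $W_1$ has a normal subgroup $S=SL_a(s)$, $SU_a(s^{1/2})$, $Sp_a(s)$ or $\O_a^\epsilon(s)$, with $s$ a power of $p$; and $W_1\downarrow S$ is a direct sum of at most $m$ copies of the natural module.
\end{itemize}
If $G$ is $p$-soluble, then $\rk_r(G)\le f(m)$ for every prime $r$.
\end{theorem}

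The main result of the paper is the following. We use the same letter $f$ throughout, enlarging the function as necessary.

\begin{theorem}\label{main}
Let $G$ be a finite primitive permutation group with at most $m$ different subdegrees, and let $H$ be a point stabilizer. Then one of the following holds:
\begin{itemize}
\item[(i)] there is a prime $p$ such that $\rk_r(H)\le f(m)$ for all primes $r\ne p$;
\item[(ii)] $T^k\triangleleft G\le L\wr S_k$ in product action on $\Delta^k$, where $1\le k\le f(m)$, the group $L$ is almost simple with socle $T$, and one of:
\begin{itemize}
\item[(a)] $T=A_n$ and $\Delta$ is the set of $j$-subsets of $\{1,\ldots,n\}$, with $j\le f(m)$;
\item[(b)] $T$ is classical and $\Delta$ is an orbit of subspaces of the natural module, or of pairs of subspaces, of dimension or codimension at most $f(m)$;
\item[(c)] $T=Sp_n(q)$ with $q$ even, acting on the cosets of $O_n^\pm(q)$;
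\end{itemize}
\item[(iii)] $G$ is affine and $H$ is as in Theorem $\ref{linear}$(ii).
\end{itemize}
\end{theorem}

\no{\bf Remarks } 1. The prime $p$ in (i) must be excepted, as the 2-transitive groups $PGL_2(p^e)$ show. Each of (ii) and (iii) contains groups of fixed permutation rank and arbitrarily large degree or dimension which violate (i). The group $GL_a(s)\otimes GL_m(s)$ with $a\ge m$ has $m$ orbits on nonzero $a\times m$ matrices, so the multiplicity $m$ in Theorem \ref{linear}(ii) is best possible.

\vspace{2mm}
\no 2. The conditions in the theorems are necessary but not sufficient, and we do not list the groups in (i). They include every primitive group for which $|H|$ has at most $m$ divisors. We have not tried to estimate $f$.

\vspace{2mm}
\no 3. The proofs use the classification of finite simple groups. They use neither the classification for $m=1$ nor any new machine computation.

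\vspace{4mm}
One consequence holds with no exceptions.

\begin{cor}\label{comp}
In a finite primitive group with at most $m$ different subdegrees, a point stabilizer has at most $f(m)$ non-abelian composition factors, counted with multiplicity.
\end{cor}

The Sylow subgroups of a Frobenius complement are cyclic or generalized quaternion. The next result extends this classical fact to any number of orbit sizes. It applies in particular to soluble groups and to coprime actions. The {\it rank} of a finite group is the least $t$ such that every subgroup is generated by $t$ elements.

\begin{cor}\label{rank}
Let $V$ be a finite faithful completely reducible $G$-module, possibly of mixed characteristic, and suppose that $G$ is $p$-soluble for each prime $p$ dividing $|V|$. If $G$ has at most $m$ orbit sizes on $V^\sharp$, then $G$ has rank at most $f(m)$.
\end{cor}

\begin{cor}\label{chars}
If a finite soluble group $G$ has at most $m$ irreducible character degrees, then $G/F(G)$ has rank at most $f(m)$.
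\end{cor}

When $m=1$, an element fixing one nonzero vector forces every vector to have a nontrivial stabilizer, and much of \cite{LPS} rests on this. For $m>1$ that argument is not available, and we must construct stabilizers of many different orders. Section \ref{prelim} gives general ways of doing so, and Section \ref{mods} gives the representation theory needed to apply them. The last three sections prove Theorem \ref{linear}, Theorem \ref{main} and the corollaries.

\section{Preliminary results}\label{prelim}

Fix $m$. A quantity is {\it bounded} if it is at most some function of $m$. It is {\it large} if it exceeds a function of $m$ chosen to suit the argument at hand. The letter $C$ denotes a bounded positive constant, which may change from one occurrence to the next. Logarithms are to base 2. Setwise and pointwise stabilizers are written $H_S$ and $H_{(S)}$.

We freely use the inequality $\rk_r(X)\le\rk_r(N)+\rk_r(X/N)$ for $N\triangleleft X$, and the following standard facts about a simple group $T$. The group $\Out(T)$ has bounded $r$-rank for all $r$. If $T$ is of Lie type, of rank $\rho$ over $\F_{p^e}$, then $\rk_r(\Aut(T))$ is bounded in terms of $\rho$ for $r\ne p$, and in terms of $\rho e$ for $r=p$.

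The first lemma combines a classical inequality for subdegrees \cite[\S 17]{W} with the solution of Pyber's base size conjecture.

\begin{lem}\label{growth}
Let $G$ be primitive on $\O$ with at most $m$ different subdegrees, and let $H=G_\a$. Let $1\ne N\triangleleft G$ and $K=N_\a$, and assume that $|H:K|\le|\O|$. Suppose that $\kappa,\nu\ge1$ and that all the indices $|H_\g:K_\g|$ ($\g\ne\a$) lie in $[1,\nu]\cup[\kappa,\kappa\nu]$. Then for every $\b\ne\a$,
\[
\min(|\O|,|K|)\le(\nu\,|\b^K|)^C.
\]
In particular, taking $N=G$, we have $\min(|\O|,|H|)\le|\b^H|^C$.
\end{lem}

\pf Put $e(\g)=|\g^K|$, and let $e$ be the largest of these numbers. If $(\g,\delta)\in(\a,\b)^G$, then $|N_\g:N_{\g\delta}|=e(\b)$ as $N$ is normal, so $e(\delta)\le e(\g)e(\b)$. The digraph with arc set $(\a,\b)^G$ is strongly connected. Hence, when the values $e(\g)$ are listed in increasing order starting from $e(\a)=1$, each is at most $e(\b)$ times its predecessor. Since $e(\g)=|K|\,|H_\g:K_\g|/|H_\g|$, the values with $\g\ne\a$ are covered by $2m$ intervals of the form $[x,\nu x]$. Therefore $e\le(\nu e(\b))^{2m}$.

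By \cite[Theorem 1.1]{HLM}, $G$ has a base of size
\[
b\le 2\frac{\log|G|}{\log|\O|}+24\le 2\frac{\log|K|}{\log|\O|}+28.
\]
As $|K|\le e^b$, this gives $\min(|\O|,|K|)\le e^{30}$. \hal

A sequence of points $x_1,\ldots,x_l$ is {\it irredundant} for $H$ if, for each $i$, some element of $H$ fixes $x_1,\ldots,x_{i-1}$ and moves $x_i$.

\begin{lem}\label{sets}
There is a bounded integer $c$ with the following property. Let $H$ act on a set $\Sigma$, let $A\subseteq\Sigma$, and suppose that the groups $H_S$ ($\emptyset\ne S\subseteq A$) have at most $m$ different orders. Then
\begin{itemize}
\item[(i)] $A$ contains no irredundant sequence of length $c$;
\item[(ii)] no subgroup of $H$ of order $r^c$ ($r$ prime) acts regularly on $A$.
\end{itemize}
\end{lem}

\pf (i) Put $B=(m+1)!$. Choose $w$ such that $2^w>(m+u)^m$, where $u=(m+1)w$, and put $l=(m+1)uB$. Suppose that $A$ contains an irredundant sequence of length $l$, and cut it into $m+1$ consecutive runs of length $uB$. For $i=1,2,\ldots$ in turn, try to choose $x_i$ in the $i$th run whose orbit under $H_{x_1\cdots x_{i-1}}$ has size greater than $B$.

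If this succeeds $m+1$ times, then the sets $T_i=\{x_1,\ldots,x_i\}$ satisfy
\[
|H_{T_{i+1}}|\le B\,|H_{(T_{i+1})}|<|H_{(T_i)}|\le|H_{T_i}|,
\]
giving $m+1$ different orders. So it fails at some stage $i$. Let $J=\{x_1,\ldots,x_{i-1}\}$ and $K=H_{(J)}$. All points of the $i$th run lie in $K$-orbits of size at most $B$, so this run has a subsequence $y_1,\ldots,y_u$ whose terms lie in different $K$-orbits. This subsequence is irredundant for $K$.

Put $S_j=J\cup\{y_1,\ldots,y_j\}$. Then $K_{S_j}=K_{y_1\cdots y_j}$, so $|K_{S_{j+1}}|\le\frac12|K_{S_j}|$. Also $|H_{S_j}:K_{S_j}|\le|S_j|^{|J|}\le(m+u)^m$. Hence $|H_{S_{j+w}}|<|H_{S_j}|$, and $j=w,2w,\ldots,u$ give $m+1$ different orders, a contradiction.

(ii) Let $R$ be an $r$-subgroup acting regularly on $A$. By the proof of (i), there is $J\subseteq A$ with $|J|<l$ and $H_{(J)}=H_{(A)}$. Take $Y\le R$ of order $r^j$ and let $S$ be the union of the $Y$-orbits meeting $J$. Then $H_{(S)}=H_{(A)}$. The group induced by $H_S$ on $S$ contains $Y$ and has $J$ as a base, so
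\[
r^j\le|H_S|/|H_{(A)}|\le(l\,r^j)^l.
\]
Put $j_1=1$ and $j_{i+1}=l(j_i+l)+1$. The intervals obtained for $j=j_1,j_2,\ldots$ are disjoint, so $|R|<r^{j_{m+1}}$. Thus $c=\max(l,j_{m+1})$ will do. \hal

We fix this value of $c$. Given a partition of $\Sigma$, a {\it partial transversal} is a subset meeting each part in at most one point.

\begin{lem}\label{parts}
Suppose that $H$ permutes the parts of a partition $\Sigma=\Sigma_1\cup\cdots\cup\Sigma_k$, with $k$ large, and that the stabilizers of the nonempty partial transversals of size less than $k/2$ have at most $m$ different orders. Let $R\le H$ be an elementary abelian $r$-group satisfying the following condition, for some bounded $t$.
\begin{itemize}
\item[$(*)$] If $1\ne R_0\le R$ fixes pointwise a partial transversal $J$ with $|J|<c$, then $R_0$ moves a point $x$ of some part $\Sigma_i$ disjoint from $J$, such that $x$ has at most $r^t$ images under the stabilizer of $\Sigma_i$ in $R_0$.
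\end{itemize}
Then $R$ has bounded rank.
\end{lem}

\pf Suppose that $R$ has an orbit of size at least $r^{c+2}$ on the parts. Then some subgroup $R'$ of order $r^c$ is semiregular on this orbit. For $x$ in one of the parts concerned, $x^{R'}$ is a partial transversal of size $r^c\le k/4$ on which $R'$ is regular, contrary to Lemma \ref{sets}(ii). So all orbits of $R$ on the parts have size at most $r^{c+1}$.

Now use $(*)$ repeatedly to build an irredundant sequence of points in different parts. Each step divides the order of the pointwise stabilizer in $R$ by at most $r^{c+1+t}$. By Lemma \ref{sets}(i), this stabilizer becomes trivial in fewer than $c$ steps. Hence $|R|\le r^{c(c+1+t)}$. \hal

The last lemma of this section turns a chain of subgroups into a chain of candidates for stabilizers. It is in the spirit of the measuring argument of \cite{CD}.

\begin{lem}\label{closure}
Let a finite group $X$ act by automorphisms on a finite group $Y$. Let $\lambda\ge1$, and let $\ell$ be an integer such that $|K|<2^\ell$ whenever $K\le X$ and $C_Y(K)\ne1$. Suppose that $K_0\ge K_1\ge\cdots\ge K_{m+1}$ are subgroups of $X$ such that $|C_Y(K_0)|$ and all the indices $|C_Y(K_{i+1}):C_Y(K_i)|$ exceed $\lambda^\ell$. Then there are subgroups $K_0^*>K_1^*>\cdots>K_{m+1}^*$ such that, for each $i$,
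\begin{equation}\label{closed}
|C_Y(K_i^*):C_Y(K_i^*)\cap C_Y(x)|>\lambda\quad\hbox{for all }x\in X\setminus K_i^*.
\end{equation}
\end{lem}

\pf Put $K_{-1}^*=X$, and suppose that $K_{i-1}^*\ge K_i$ has been defined. Starting from $K_i$, adjoin new elements of $K_{i-1}^*$ one at a time, for as long as it is possible to do so while dividing the order of the centralizer in $Y$ by at most $\lambda$. After $\ell$ such steps we would have a subgroup of order at least $2^\ell$ with nontrivial centralizer. So the process stops earlier, at a group $K_i^*$ with $K_i\le K_i^*\le K_{i-1}^*$ and $|C_Y(K_i):C_Y(K_i^*)|\le\lambda^\ell$. For $i\ge1$ it follows that $K_i^*$ does not contain $K_{i-1}$, so $K_i^*<K_{i-1}^*$.

By construction (\ref{closed}) holds for $x\in K_{i-1}^*$. For $x\notin K_{i-1}^*$ it follows from the same statement for $K_{i-1}^*$, because $C_Y(K_{i-1}^*)\le C_Y(K_i^*)$. \hal

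\section{Modules for quasisimple and extraspecial groups}\label{mods}

In this section $U$ is a vector space over $\F_q$, of characteristic $p$. We say that $N\le GL(U)$ has {\it property $P(D)$} if, for some prime $r\ne p$, it has an elementary abelian subgroup $R$ of order $r^{m+2}$ with $\dim[U,x]\ge r^{m+2}D$ for all $1\ne x\in R$.

\begin{lem}\label{chain}
If $N$ has property $P(D)$, then it has $p'$-subgroups $K_0>\cdots>K_{m+1}$ such that $\dim C_U(K_0)$ and all the differences $\dim C_U(K_{i+1})-\dim C_U(K_i)$ are at least $D$.
\end{lem}

\pf Diagonalize $R$ over $\overline\F_q$. For each $1\ne x\in R$, some character $\chi$ with $\chi(x)\ne1$ occurs with multiplicity at least $D$. So the characters of multiplicity at least $D$ include a basis $\chi_0,\ldots,\chi_{m+1}$ of the dual of $R$. Take $K_i=\bigcap_{j\le i}\ker\chi_j$. \hal

\begin{lem}\label{extra}
Let $P$ be an extraspecial $r$-group of order $r^{1+2a}$, or $4\circ2^{1+2a}$ with $r=2$, acting faithfully and absolutely irreducibly on $U$. If $a$ is large, then $P$ has property $P(r^{a-m-3})$.
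\end{lem}

\pf Here $\dim U=r^a$, and $P$ has an elementary abelian subgroup of rank $a-1$ meeting $Z(P)$ trivially. Each of its non-identity elements has all $r$th roots of unity as eigenvalues, with equal multiplicities. \hal

The next estimate is standard (compare \cite[Lemma 3.7]{LS99}).

\begin{lem}\label{tensor}
Let $x$ be a linear map preserving a decomposition $U=V_1\otimes\cdots\otimes V_t$, where all $\dim V_i\ge2$, and let $n=\dim U$. If $x$ permutes the factors nontrivially, then its eigenspaces have codimension at least $n/4$. If $x$ fixes $V_i$ and is not scalar on it, then they have codimension at least $n/\dim V_i$.
\end{lem}

\pf Work over $\overline\F_q$. If $x=y\otimes z$, then putting $z$ in triangular form shows that the proportion of the dimension occupied by an eigenspace of $x$ is at most the largest such proportion for $y$. This proves the second assertion, and reduces the first to the case where $x$ permutes $t\ge2$ factors of dimension $d$ cyclically. We may then write $x$ as the product of $h\otimes1\otimes\cdots\otimes1$ and the cyclic shift, with $h$ triangular. Thus $x$ is block triangular with monomial blocks, and an eigenspace has dimension at most the number of orbits of the shift on $\{1,\ldots,d\}^t$. This number is at most $(d^t+d)/2\le\frac34d^t$. \hal

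Now let $S$ be quasisimple and put $\bar S=S/Z(S)$. By \cite[Theorem 1.1]{LS01}, each element of $\bar S$ is a product of at most $C\log|\bar S|/\log|x^{\bar S}|$ conjugates of any given $x\ne1$. Also $\bar S$ is 2-generated. A nontrivial irreducible $S$-module $U$ is the sum of the subspaces $[U,y]$ as $y$ runs over a generating set, so, as in \cite{HLS},
\begin{equation}\label{gen}
\dim[U,x]\ge\frac{\log|x^{\bar S}|}{C\log|\bar S|}\,\dim U\qquad(x\in S\setminus Z(S)).
\end{equation}

Suppose that $\bar S$ is classical in characteristic $p$, with natural module $\F_s^a$, where $a$ is large. (Orthogonal groups of odd dimension in characteristic 2 are regarded as symplectic.) Delete the first $j$ nodes of the Dynkin diagram, and in type $A$ also the last $j$. Let $Q_j$ be the unipotent radical of the corresponding parabolic subgroup of $S$, and let $L_j$ be the derived group of its Levi factor, a classical group of dimension $a-2j$. For bounded $j$, the order formulae give
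\begin{equation}\label{orders}
\begin{array}{c}
s^{a^2/3}\le|\bar S|\le|S|\le s^{a^2},\qquad|\Out(\bar S)|\le8a\log s,\\[1mm]
|S:L_j|\le s^{Ca},\qquad|Q_{j+1}:Q_j|\ge s^{a/2}.
\end{array}
\end{equation}
We also need two facts about a nontrivial absolutely irreducible $\F_qS$-module of dimension $n$. First, \cite[5.4.6]{KL} implies that
\begin{equation}\label{field}
s\le q^{2\log n}.
\end{equation}
Secondly, $n\ge a$, and if $n<a^2/3$ then the module is the natural one up to an automorphism of $S$ \cite[5.4.11]{KL}.

\begin{prop}\label{quasi}
Let $S$ be quasisimple, and let $U$ be a faithful absolutely irreducible $\F_qS$-module. Suppose that $\rk_r(\Aut(\bar S))$ is large for some prime $r\ne p$. Then one of the following holds:
\begin{itemize}
\item[(a)] $S$ has property $P(D)$ with $D=(\log|S|)^{5/2}$;
\item[(b)] $S=A_a$ with $a$ large, and $A_{a-4}$ fixes nonzero vectors in both $U$ and $U^*$;
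\item[(c)] $\bar S$ is classical of large dimension in characteristic $p$, and $L_{m+10}$ fixes nonzero vectors in both $U$ and $U^*$;
\item[(d)] $\bar S$ is classical of large dimension in characteristic $p$, and for $1\le j\le m+1$ there is a $6$-dimensional subspace $E_j\le C_U(Q_j)$ such that $Q_j$ is a Sylow $p$-subgroup of $S_v$ for all $v\in E_j^\sharp$.
\end{itemize}
\end{prop}

\pf Let $n=\dim U$. By the classification of finite simple groups, we are in one of the following three cases.

\vspace{2mm}
\no{\bf Case 1: $\bar S$ is of Lie type, of untwisted rank $\rho$ over $\F_{r^e}$, with $r\ne p$ and $\rho e$ large. }
The Schur multiplier is not exceptional, so $S$ has an elementary abelian subgroup of order $r^{m+2}$ meeting $Z(S)$ trivially. By the bounds of Landazuri and Seitz \cite{LaS}, we have $n\ge r^{\rho e/3}$, and every nontrivial conjugacy class of $\bar S$ has at least this size. Since $|S|\le r^{C\rho^2e}$, (\ref{gen}) gives $\dim[U,x]\ge r^{\rho e/3}/C\rho$ for non-central $x$. As $\rho e$ is large, this exceeds $r^{m+2}(\log|S|)^{5/2}$. Thus (a) holds.

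\vspace{2mm}
\no{\bf Case 2: $\bar S=A_a$ with $a$ large. }
Suppose first that $n\ge a^3/15$. Choose $r\in\{3,5\}\setminus\{p\}$, and let an elementary abelian group $R$ of order $r^{m+2}$ act regularly on each of $\lfloor a/r^{m+2}\rfloor$ disjoint subsets of $\{1,\ldots,a\}$. It lifts to $S$, as $r$ is odd. Each $1\ne x\in R$ moves at least $a/2$ points, so $\log|x^{\bar S}|\ge(a\log a)/C$. By (\ref{gen}), $\dim[U,x]\ge a^3/C$. Since $\log|S|\le a\log a$, (a) holds.

Now let $n<a^3/15$. Faithful modules for the double cover have dimension exponential in $a$ \cite[\S 5.3]{KL}, so $S=A_a$. Thus $U$ occurs in the restriction of an irreducible $S_a$-module $M$ of dimension at most $2n$. We use a result based on James's method \cite{Jam}, in the form of \cite[Lemma 4.3]{FOS}. For $a\ge23$ and any positive characteristic, an irreducible $S_a$-module of dimension at most $\frac16(a^3-9a^2+14a-6)$ is, up to a sign twist, a module $D^\lambda$ with $\lambda_1\ge a-2$. This applies to $M$.

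The module $D^\lambda$ is a quotient of a Specht module. The latter is generated by a polytabloid, which is fixed by the symmetric group on $\lambda_1-\lambda_2\ge a-4$ points. So $A_{a-4}$ fixes a nonzero vector of $M$. Now $M\downarrow A_a$ is either $U$ or the sum of $U$ and its $S_a$-conjugate, and $A_{a-4}$ is normalized by an odd permutation. Hence $C_U(A_{a-4})\ne0$. The same argument applies to $U^*$, so (b) holds.

\vspace{2mm}
\no{\bf Case 3: $\bar S$ is classical of large dimension $a$ in characteristic $p$. }
Let $\lambda$ be the highest weight of $U$. By Smith's theorem \cite{Smi}, $M_j=C_U(Q_j)$ is an absolutely irreducible $L_j$-module whose highest weight is the restriction of $\lambda$. If $\lambda$ vanishes on all the nodes of $L_{m+10}$, then so does the highest weight of $U^*$, and (c) holds.

Otherwise let $j\le m+1$. The highest weight of $M_j$ is nonzero on some node which is not among the first nine nodes of $L_j$ (nor among the last nine, in type $A$). Its orbit under the Weyl group shows that $n_j=\dim M_j\ge a^5$. By (\ref{gen}), each element of order $p$ in $L_j$ has fixed space of codimension at least $n_j/Ca$ in $M_j$. By (\ref{orders}) and (\ref{field}), $|L_j|\le q^{2a^2\log n_j}$. Choose six vectors of $M_j$ at random. The probability that some nontrivial linear combination of them is fixed by an element of order $p$ in $L_j$ is at most
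\[
q^{\,6+2a^2\log n_j-n_j/Ca}<1.
\]
So there is a 6-dimensional $E_j\le M_j$ none of whose nonzero vectors is fixed by such an element.

Let $v\in E_j^\sharp$. If $Q_j$ is not a Sylow subgroup of $S_v$, then it is properly contained in a $p$-subgroup of $S_v$ which normalizes it. The normalizer $N_S(Q_j)$ is the parabolic subgroup above, whose $p$-elements lie in $Q_jL_j$. So an element of order $p$ in $L_j$ fixes $v$, a contradiction. Thus (d) holds. \hal

\section{Proof of Theorem \ref{linear}}

Let $G$ be as in the theorem. We start with an observation taken from \cite[Lemma 2.3]{LPS}.

\begin{lem}\label{restrict}
Let $N\triangleleft G$, let $F$ be a field of endomorphisms of $V$ which is centralized by $N$ and normalized by $G$, and let $U$ be an irreducible $FN$-submodule of $V$. Then $G_U$ has at most $m$ orbit sizes on $U^\sharp$.
\end{lem}

\pf For $v\in U^\sharp$, the set $v^N$ spans $U$ over $F$. Hence $G_v\le G_U$ and $|v^G|=|G:G_U|\,|v^{G_U}|$. \hal

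Until further notice, assume that $G$ is primitive as a linear group. Let $F$ be maximal among the fields of endomorphisms of $V$ normalized by $G$. Put $G_0=C_G(F)$ and $Z=G_0\cap F^*$, so that $Z$ and $G/G_0$ are cyclic.

Let $N\triangleleft G$ with $N\le G_0$. By Clifford's theorem, $V\downarrow N$ is homogeneous, over $\F_p$ and over $F$. The centre of the algebra spanned over $F$ by $N$ is then a field normalized by $G$, so equals $F$. Hence the irreducible $FN$-submodules are absolutely irreducible. In particular $N\le Z$ if $N$ is abelian. By P.~Hall's theorem on groups of symplectic type \cite[23.9]{aschbk}, it follows that
\[
F^*(G_0)=ZP_1\cdots P_t,
\]
a central product in which each $P_i$ is either quasisimple, or a normal $r$-subgroup of $G$ of the kind described in Lemma \ref{extra}.

\begin{lem}\label{factors}
The number $t$ is bounded.
\end{lem}

\pf Suppose that $t$ is large. Let $U$ be an irreducible $FN$-submodule of $V$, where $N=F^*(G_0)$, and let $X=(G_U)^U$. Then $U=V_1\otimes\cdots\otimes V_t$ over $F$, with $P_i$ faithful and absolutely irreducible on $V_i$. The group $X$ acts semilinearly and preserves this decomposition.

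{\it Step 1.} We choose 2-dimensional subspaces $V_i'\le V_i$ for all $i$. For $1\le j\le m$ we also choose $y_j\in P_{2j-1}P_{2j}$ and $0\ne w_j\in V_{2j-1}'\otimes V_{2j}'$, such that $y_j$ fixes $w_j$ but does not fix $V_{2j-1}'\otimes V_{2j}'$ pointwise.

Suppose that for some $i\in\{2j-1,2j\}$ an element $1\ne x\in P_i$ fixes a nonzero vector of $V_i$. Then take $y_j=x$, and let $V_i'$ be spanned by a fixed vector and a moved vector. Otherwise both groups $P_i$ are Frobenius complements. Then $p$ is odd and they have generalized quaternion Sylow 2-subgroups, so each contains a non-scalar $x_i$ with $x_i^2=-1$. Let $V_i'$ be an $x_i$-invariant 2-space on which $x_i$ is not scalar. Then $y_j=x_{2j-1}x_{2j}$ induces a non-scalar involution on $V_{2j-1}'\otimes V_{2j}'$, as required. For $i>2m$ choose $V_i'$ arbitrarily.

{\it Step 2.} Let $q=|F|$, and let $\Gamma$ be the group of semilinear maps preserving the tensor decomposition of $(F^2)^{\otimes h}$, so that $|\Gamma|\le q^{4h}h!\log q$. Each non-identity element of $\Gamma$ fixes at most $q^{3\cdot2^{h-2}}$ vectors. This follows from Lemma \ref{tensor} for linear maps, and the others fix at most $q^{2^{h-1}}$ vectors. At most $2^hq^{2^{h-1}+2}$ vectors split as a tensor product across a nontrivial partition of the factors. So for $h$ large, independently of $q$, there is a vector which does not split and which has trivial stabilizer in $\Gamma$.

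{\it Step 3.} For $0\le j\le m$, choose such a vector $u_j\in V_{2j+1}'\otimes\cdots\otimes V_t'$, and put
\[
v_j=w_1\otimes\cdots\otimes w_j\otimes u_j,\qquad B_j=\langle w_1\otimes\cdots\otimes w_j\rangle\otimes V_{2j+1}'\otimes\cdots\otimes V_t'.
\]
A nonzero tensor has a unique finest splitting. For $v_j$, the only part of this splitting with more than two factors is $\{2j+1,\ldots,t\}$, so $X_{v_j}$ preserves this set of factors. For $i>2j$, the smallest subspace of $V_i$ needed to write $v_j$ is $V_i'$. Hence $X_{v_j}$ preserves $B_j$ and its tensor decomposition. By the choice of $u_j$, it follows that $X_{v_j}=X_{(B_j)}$.

Now $B_{j+1}\le B_j$, and $y_{j+1}$ fixes $B_{j+1}$ pointwise but not $B_j$. Therefore $X_{v_0}<X_{v_1}<\cdots<X_{v_m}$, contrary to Lemma \ref{restrict}. \hal

Next let $N$ be the product of the groups in a $G$-conjugacy class of the $P_i$, and let $U$ be an irreducible $\F_pN$-submodule of $V$. Put $X=(G_U)^U$ and $\F_q={\rm End}_N(U)$. Then $N$ is faithful and absolutely irreducible on the $\F_q$-space $U$, and $N\triangleleft X$ with $C_X(N)\le\F_q^*$. By Lemma \ref{restrict}, the primitive affine group $UX$ has at most $m$ different subdegrees.

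\begin{lem}\label{nop}
The group $N$ does not have property $P(D)$ on $U$ for $D=8(\log|\Aut(N)|)^2$.
\end{lem}

\pf Suppose that it does. Let $\ell=\lfloor\log|\Aut(N)|\rfloor+1$ and $\lambda=|X|\le q^{\ell+1}$, so that $q^D>\lambda^\ell$. A subgroup of $X$ fixing a nonzero vector meets $C_X(N)$ trivially, so has order less than $2^\ell$. By Lemma \ref{chain}, we may apply Lemma \ref{closure} with $Y=U$. By (\ref{closed}), the subspaces $C_U(K_i^*)\cap C_U(x)$ with $x\in X\setminus K_i^*$ do not cover $C_U(K_i^*)$. So each of the $m+2$ groups $K_i^*$ is the stabilizer of a vector. But there are at most $m+1$ stabilizer orders, counting that of the zero vector. \hal

\begin{lem}\label{each}
If $N$ is an $r$-group with $|N:Z(N)|=r^{2a}$, then $a$ is bounded. If $N=S_1\cdots S_k$ is a product of quasisimple groups, then one of the following holds:
\begin{itemize}
\item[(i)] $\rk_r(\Aut(\bar S_1))$ is bounded for all primes $r\ne p$;
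\item[(ii)] $k=1$, $N$ is a classical group in characteristic $p$, and $V\downarrow N$ is a sum of at most $m$ copies of the natural module.
\end{itemize}
\end{lem}

\pf In the first case $\log|\Aut(N)|\le Ca^2\log r$, so the assertion follows from Lemmas \ref{extra} and \ref{nop}.

In the second case $k$ is bounded by Lemma \ref{factors}, the $S_i$ are isomorphic, and $U=U_1\otimes\cdots\otimes U_k$ over $\F_q$. Assume that (i) fails, and apply Proposition \ref{quasi} to each pair $(S_i,U_i)$. Since $\log|\Aut(N)|\le C\log|S_i|$, conclusion (a) is excluded by Lemma \ref{nop}.

Suppose that (b) holds, necessarily for all $i$. Then $N=(A_a)^k$, and some nonzero vector has an $N$-orbit of size at most $a^{4k}$. For any $v\in U^\sharp$, the group $X_v\cap(N\times C_X(N))$ has bounded index in $X_v$ and is isomorphic to a subgroup of $N$. Its quotient by $N_v$ is cyclic, as $C_X(N)$ is cyclic. By Landau's estimate for the orders of elements of $S_{ak}$, we get $|X_v:N_v|\le\nu=2^{a^{2/3}}$. Also $|U|\ge q^{a-2}\ge|X:N|$. Lemma \ref{growth}, applied to $UN\triangleleft UX$, now gives $2^{a-2}\le(\nu a^{4k})^C$. This is false for large $a$.

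Suppose that (d) holds for some $i$, say $i=1$. Take $0\ne u\in U_2\otimes\cdots\otimes U_k$ fixed by a Sylow $p$-subgroup of $S_2\cdots S_k$, and put $v_j=e_j\otimes u$ with $e_j\in E_j^\sharp$. Then $|N_{v_j}|_p=|Q_j|\,|N:S_1|_p$. By (\ref{orders}),
\[
|X:N|_p\le|\Out(N)|\le(8a\log s)^kk!<s^{a/2}\le|Q_{j+1}:Q_j|.
\]
So the $m+1$ numbers $|X_{v_j}|_p$ are all different, a contradiction.

Hence (c) holds for all $i$. We have $q\le s^2$, since $\F_{s^2}$ is a splitting field for $N$. By (\ref{orders}), some nonzero vector therefore has an $X$-orbit of size at most $s^{Ca}$. As $|X|\ge s^{a^2/3}$, Lemma \ref{growth} gives $|U|\le s^{Ca}$. With (\ref{field}), this shows that $n=\dim_{\F_q}U$ satisfies $n\le Ca\log n$, whence $n<a^{3/2}$. Therefore $k=1$, and $U$ is the natural module, with $q=s$.

It remains to bound the multiplicity. Write $V=U\otimes M$ over $\F_s$. The group $G$ normalizes the algebra spanned by $N$, so it acts semilinearly and preserves this decomposition. Suppose that $\mu_1,\ldots,\mu_{m+1}\in M$ are linearly independent. Choose independent $e_1,\ldots,e_{m+1}\in U$ spanning a totally singular subspace (any subspace, in the linear case). Put
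\[
v_j=\sum_{i\le j}e_i\otimes\mu_i,\qquad B_j=\langle e_1,\ldots,e_j\rangle\otimes\langle\mu_1,\ldots,\mu_j\rangle.
\]
Then $G_{v_j}$ stabilizes $B_j$, so it contains $G_{(B_j)}$ with index at most $|\Gamma L_{j^2}(s)|\le s^C$. On the other hand $|G_{(B_j)}:G_{(B_{j+1})}|\ge s^{a/2}$, as one sees from the orbit of $e_{j+1}$ under $N_{e_1\cdots e_j}$. As $a$ is large, the orders $|G_{v_j}|$ are strictly decreasing. This contradiction shows that $\dim M\le m$. \hal

We can now prove the theorem for primitive $G$. If Lemma \ref{each}(ii) occurs for some $N$, then conclusion (ii) holds with $k=1$, and $G$ is not $p$-soluble.

Otherwise, recall that $C_{G_0}(F^*(G_0))=Z$. So $G_0/Z$ has a subgroup of index at most $t!$ which embeds in a direct product of $t$ groups. Each of these is either $\Aut(\bar P_i)$ with $P_i$ quasisimple, or an extension of an elementary abelian group of order $r^{2a}$ by a subgroup of $Sp_{2a}(r)$, with $a$ bounded. Conclusion (i) now follows from Lemmas \ref{factors} and \ref{each}. If $G$ is $p$-soluble, then the $P_i$ are $p'$-groups, so $\rk_p(G)$ is bounded as well.

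\vspace{2mm}
Finally, let $G$ be arbitrary. Choose a $G$-invariant decomposition $V=W_1\oplus\cdots\oplus W_k$ with $k$ maximal, and let $G_1$ be the group induced on $W_1$ by its stabilizer. Then $G_1$ is primitive. Since $|w^G|=k\,|w^{G_1}|$ for $w\in W_1^\sharp$, it has at most $m$ orbit sizes, so the theorem holds for $G_1$. If $k$ is bounded, then it holds for $G\le G_1\wr S_k$.

So let $k$ be large, and put $\Sigma=\bigcup W_i^\sharp$. The stabilizer of a partial transversal is the stabilizer of its sum, so Lemmas \ref{sets} and \ref{parts} are available.

Define the support of $g\in G$ to be the set of those $W_i$ which $g$ does not fix pointwise. If some $g\ne1$ has support of size less than $c$, then by transitivity on the $W_i$ it has $c$ conjugates with pairwise disjoint supports (as $k>c^3$). Choosing a point moved by each conjugate, we contradict Lemma \ref{sets}(i). So all non-identity elements have support of size at least $c$.

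We check $(*)$ for an elementary abelian $r$-subgroup $R$. Given $R_0$ and $J$, there is a summand $W_i$, disjoint from $J$, which $R_0$ does not fix pointwise. Let $R_1$ be its stabilizer in $R_0$.
\begin{itemize}
\item If $R_1\ne R_0$, take $x\ne0$ in any irreducible $R_1$-submodule of $W_i$.
\item If $R_1=R_0$ and $r\ne p$, take $x\ne0$ in a nontrivial irreducible $R_1$-submodule.
\item If $R_1=R_0$, $r=p$ and $G$ is $p$-soluble, take any $x\in W_i$ moved by $R_0$.
\end{itemize}
In each case $R_0$ moves $x$. We have $|x^{R_1}|\le r$ in the first two cases, and $|x^{R_1}|\le p^{\rk_p(G_1)}$ in the third. By Lemma \ref{parts}, $\rk_r(G)$ is bounded for $r\ne p$, and also for $r=p$ if $G$ is $p$-soluble.

This completes the proof of Theorem \ref{linear}.

\section{Proof of Theorem \ref{main}}

Let $G$ be primitive on $\O$ with at most $m$ different subdegrees, and let $H=G_\a$. We follow the O'Nan--Scott theorem in the form of \cite{ONS}. The affine case is Theorem \ref{linear}. In a classical group, a {\it root element} means a transvection, or a Siegel transformation in the orthogonal case. If the natural module is $\F_q^n$, then a root element $g$ has $\dim[\F_q^n,g]\le2$, so there are at most $q^{4n}$ of them.

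\begin{lem}\label{twdiag}
If $G$ is of twisted wreath or simple diagonal type, then (i) holds.
\end{lem}

\pf Let the socle be $T^k=T_1\times\cdots\times T_k$, with $T$ simple.

In the twisted wreath case, $\O$ may be identified with $T^k$, and $H$ acts by conjugation, permuting the $T_i$ faithfully. We may therefore assume that $k$ is large. Points of $\O$ correspond to partial transversals of $\Sigma=\bigcup(T_i\setminus\{1\})$. To check $(*)$, note that $R_0$ moves some $T_i$, which is necessarily disjoint from $J$. If the stabilizer of $T_i$ in $R_0$ induces a nontrivial inner automorphism of $T_i$, then it centralizes the corresponding element $x\in T_i$. If not, the group that it induces embeds in $\Out(T)$, and any $x\ne1$ will do. By Lemma \ref{parts}, $\rk_r(H)$ is bounded for all $r$.

In the diagonal case, ${\rm Inn}(T)\le H\le\Aut(T)\times S_k$, and $\O$ is the set of cosets of the diagonal subgroup of $T^k$. A coset has at most one representative with more than $k/2$ trivial coordinates. So the partial transversals of size less than $k/2$ in $\Sigma=(T\setminus\{1\})\times\{1,\ldots,k\}$ may be regarded as points of $\O$.

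Suppose that $T$ is alternating of large degree or classical of large dimension. If $k$ is bounded, let $\b$ be the coset of $(g,1,\ldots,1)$, with $g$ a 3-cycle or a root element. Then $|\b^H|\le k\,|g^{\Aut(T)}|$ while $\min(|\O|,|H|)\ge|T|$, contrary to Lemma \ref{growth}. If $k$ is large, take $c$ pairwise commuting non-abelian subgroups of $T$, and let $g_i$ be a non-central element of the $i$th one. The points $(g_i,i)$ form an irredundant sequence, contrary to Lemma \ref{sets}(i).

Hence $\rk_r(\Aut(T))$ is bounded for all primes $r$ but one. Finally, $\rk_r(H\cap S_k)$ is bounded for all $r$. This is clear if $k$ is bounded, and otherwise it follows from Lemma \ref{parts}, since $(*)$ holds with $t=0$. \hal

\begin{lem}\label{alt}
If $G$ has socle $A_n$, then (i) or (ii)(a) holds.
\end{lem}

\pf We may assume that $n$ is large. Some 3-cycle $g$ lies outside $H$, and $H\cap H^g\ge C_H(g)$. So some subdegree is at most $n^3$, and Lemma \ref{growth} gives $\min(|\O|,|H|)\le n^C$. If $H$ is intransitive on $\{1,\ldots,n\}$, this implies (ii)(a). If $H$ is imprimitive, then $|\O|$ and $|H|$ are both exponential in $n$, which is impossible.

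So $H$ is primitive. Then $|\O|$ is exponential in $n$ by Bochert's theorem, and so $|H|\le n^C$. Moreover each non-identity element of $H$ moves at least $\mu=\sqrt n/3$ points \cite[\S\S 5.3, 5.4]{DM}.

Let $H$ act by conjugation on the set of 3-cycles. Let $S$ be a set of fewer than $\mu/6$ pairwise disjoint 3-cycles, with product $g$. If $x\in H\cap H^g$, then $gxg^{-1}x^{-1}$ lies in $H$ and moves fewer than $\mu$ points, so is trivial. Hence $H\cap H^g=C_H(g)=H_S$. Lemma \ref{sets} therefore applies to any set $A$ of fewer than $\mu/6$ disjoint 3-cycles.

Suppose that $R\le H$ is an elementary abelian $r$-group of large rank. Since $|R|\le n^C$, we have $r^c<\mu/6$. If $R$ has an orbit of size at least $r^{c+2}$ on points, then some subgroup $R'$ of order $r^c$ has three regular orbits. A 3-cycle meeting all three has $r^c$ pairwise disjoint $R'$-conjugates, contrary to Lemma \ref{sets}(ii). So all orbits of $R$ have size at most $r^{c+1}$.

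It follows that any set of fewer than $c$ disjoint 3-cycles is centralized by some $1\ne x\in R$. As $x$ moves at least $\mu$ points, it fails to centralize some further 3-cycle disjoint from these. We thus obtain an irredundant sequence of length $c$, contrary to Lemma \ref{sets}(i). So (i) holds. \hal

\begin{lem}\label{class}
If $G$ is almost simple with classical socle $T$, then (i), (ii)(b) or (ii)(c) holds.
\end{lem}

\pf Let $V=\F_q^n$ be the natural module, of characteristic $p$. We may assume that $n$ is large, as otherwise (i) holds. Write $\Cl(V)$ for the quasisimple classical group on $V$. For a nondegenerate subspace $E$, let $\Cl(E)$ be the corresponding subgroup acting trivially on $E^\perp$. In the linear case every subspace counts as nondegenerate, and $E^\perp$ is a chosen complement. We use the same symbol for a subgroup of $\Cl(V)$ and for its image in $T$.

Some root element lies outside $H$, so some subdegree is at most $q^{4n}$. By Lemma \ref{growth}, $\min(|\O|,|H|)\le q^{Cn}$. By Aschbacher's theorem, $H$ lies in one of the classes ${\cal C}_1,\ldots,{\cal C}_8,{\cal S}$ of \cite{KL}. The orders of the groups in ${\cal C}_i$ are given in \cite[Chapter 4]{KL}, and a group in ${\cal S}$ has order less than $q^{3n}$ or at most $(n+2)!$ \cite[5.2.4]{KL}. From these we see that if $|\O|\le q^{Cn}$, then (ii)(b) or (ii)(c) holds. So assume that
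\begin{equation}\label{small}
|H|\le q^{Cn}.
\end{equation}
Then $|H|\le|\O|$, and $H$ is not in ${\cal C}_1$ or ${\cal C}_8$. We make four observations.

\vspace{2mm}
\no(O1) {\it If $Y\le H$ centralizes an element of $T\setminus H$, then $|H|\le|H:Y|^C$.} This follows from Lemma \ref{growth}.

\vspace{2mm}
\no(O2) {\it No group of isometries of $V$ whose image lies in $H$ has property $P(D)$ with $D\ge8(\log|H|)^2$.}

Otherwise take $K_0>\cdots>K_{m+1}$ as in Lemma \ref{chain}. The subspaces $V_i=C_V(K_i)$ are nondegenerate, with $V_i^\perp=[V,K_i]$, and $\Cl(V_i)$ centralizes $K_i$. The group $\Cl(V_{i+1})$ is perfect and does not stabilize $V_i$, so it does not centralize $K_i$, even modulo scalars. Since $\dim V_{i+1}\ge2D$, its proper subgroups have index at least $2^D$ \cite[5.2.2]{KL}. So $|C_T(K_{i+1}):C_T(K_i)|\ge2^D$, and also $|C_T(K_0)|\ge2^D$.

We may therefore apply Lemma \ref{closure} to the action of $H$ on $T$, with $\lambda=|H|^2$ and $\ell=\lfloor\log|H|\rfloor+1$. Choose $y\in C_T(K_i^*)$ at random. For $x\in H\setminus K_i^*$ and $h\in H$, the probability that $yxy^{-1}=h$ is less than $|H|^{-2}$, by (\ref{closed}). Hence $H\cap H^y=K_i^*$ for some $y$. This gives $m+2$ different orders for the groups $H\cap H^y$, a contradiction.

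\vspace{2mm}
Say that $H$ has {\it large support} if, for every non-scalar element of $\Cl(V)$ with image in $H$, all eigenspaces have codimension greater than 4. In that case no root element $g$ lies in $H$. Moreover $H\cap H^g=C_H(g)$, since for $x\in H\cap H^g$ the element $gxg^{-1}x^{-1}\in H$ is a product of two root elements.

\vspace{2mm}
\no(O3) {\it If $Y\le\Cl(V)$ fixes a nonzero linear form and fixes a $6$-dimensional subspace $E$ pointwise, then $Y$ centralizes a root element $g$ with $[V,g]\le E$.}

In the linear case, take $g:x\mapsto x+\phi(x)v$, where $\phi$ is the fixed form and $0\ne v\in E\cap\ker\phi$. In the other cases $E$ contains a totally singular 2-space. A root element defined by this 2-space, or by a vector in it, commutes with all isometries fixing it pointwise.

\vspace{2mm}
\no(O4) {\it Suppose that $H$ has large support, and that $N\le\Cl(V)$ has image normal in $H$, of index $\iota$. Then $N$ cannot have $p$-subgroups $B_1,\ldots,B_{m+1}$ with $|B_{j+1}|>\iota|B_j|$ for all $j$, together with $6$-dimensional subspaces $E_j$ such that $B_j$ is a Sylow $p$-subgroup of $N_v$ for all $v\in E_j^\sharp$.}

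Indeed, by (O3), $B_j$ would centralize a root element $g_j$ with $[V,g_j]\le E_j$. A Sylow $p$-subgroup of $C_N(g_j)$ containing $B_j$ fixes a nonzero vector of $[V,g_j]$, so equals $B_j$. Thus $|B_j|\le|H\cap H^{g_j}|_p\le\iota|B_j|$, and we obtain $m+1$ different subdegrees.

\vspace{2mm}
We now go through the remaining classes.

\vspace{2mm}
\no{\bf Case ${\cal C}_2$. }
Here $H$ stabilizes a decomposition $V=V_1\oplus\cdots\oplus V_t$. By (\ref{small}), $\dim V_i$ is bounded and $t$ is large. Let $I$ be the isometry group of $V_1$ (or $GL(V_1)$ in the linear case). Then $|H|\ge\frac14\,t!\,|I|^{t-2}$. Also $|\Out(T)|\le8n\log_pq\le Ct|I|$; for this, note that $q=p$ when $I=O_1(q)$.

Let $E=V_1\oplus\cdots\oplus V_{10}$, and let $Y$ consist of the elements of $\Cl(V)$ which preserve the decomposition and fix $E$ pointwise. Then $|H:Y|\le(t|I|)^C$. The group $Y$ centralizes $\Cl(E)$, which does not preserve the decomposition. This contradicts (O1).

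\vspace{2mm}
\no{\bf Case ${\cal C}_3$. }
Here $H\cap PGL(V)$ lies in the image of $\Gamma L_b(q^e)$, where $n=be$. By (\ref{small}), $b$ is bounded. The $r$-subgroups of $GL_b(q^e)$ with $r\ne p$ have bounded rank, so (i) holds.

\vspace{2mm}
\no{\bf Case ${\cal C}_5$. }
Here $q=q_0^e$ with $e$ prime, and $e$ is large by (\ref{small}). The group $K=H\cap T$ contains, with index at most $n$, the classical group of the same type over $\F_{q_0}$. We have $|\Out(T)|=e\nu$ with $\nu\le8n\log q_0$. As $e$ is prime, each index $|H_\g:K_\g|$ lies in $[1,\nu]\cup[e,e\nu]$.

Let $E$ be a nondegenerate 10-dimensional subspace such that $E$ and $E^\perp$ are defined over $\F_{q_0}$. Then $\Cl(E)\not\le H$, and $\Cl(E)$ centralizes a subgroup of index at most $q_0^{Cn}$ in $K$. Lemma \ref{growth} with $N=T$ gives $q_0^{n^2/3}\le|K|\le q_0^{Cn}$, a contradiction.

\vspace{2mm}
\no{\bf Case ${\cal C}_6$. }
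Here $n=r^a$, and $H\cap T$ is an extension of an elementary abelian group of order $r^{2a}$ by a subgroup of $Sp_{2a}(r)$. Also $\log_pq\le r$, so $\log|H|\le Ca^2\log r$. By Lemma \ref{extra} and (O2), $a$ is bounded. So (i) holds.

\vspace{2mm}
\no{\bf Cases ${\cal C}_4$ and ${\cal C}_7$. }
Here $V=V_1\otimes\cdots\otimes V_t$, and $H$ has a normal subgroup $N=S_1\cdots S_t$ with $S_i=\Cl(V_i)$. Put $a_i=\dim V_i$. In ${\cal C}_4$ we have $t=2$, and both $a_i$ are large by (\ref{small}). In ${\cal C}_7$ all the $a_i$ equal $a$, say, and $|H:N|\le(Ca)^t\,t!\log q$. In both cases $H$ has large support, by Lemma \ref{tensor}.

Suppose that $H\in{\cal C}_4$, or that $H\in{\cal C}_7$ with $a\ge t$. Then all the $a_i$ are large. Choose nondegenerate 6-spaces $E_i\le V_i$ and let $Y=\prod\Cl(E_i^\perp)$. Then $|H:Y|\le q^{C\sum a_i}$ while $|H|\ge q^{\sum a_i^2/3}$. This contradicts (O3) and (O1).

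So $H\in{\cal C}_7$ with $a<t$, and $t$ is large. Suppose that $q\le2^{t^2}$, so that $\log|H|\le Ct^5$. The group $H$ contains a copy of $A_t$ permuting the factors, and this has an elementary abelian subgroup of order $r^{m+2}$ with $r\in\{3,5\}\setminus\{p\}$. By Lemma \ref{tensor}, $A_t$ has property $P(2^t/C)$. This contradicts (O2).

Hence $q>2^{t^2}$, and so $|H:N|<q$. For $10\le j\le m+10$, let $B$ be a Sylow $p$-subgroup of $S_{j+1}\cdots S_t$, and let $u\ne0$ be a vector of $V_{j+1}\otimes\cdots\otimes V_t$ fixed by $B$. Put $M=V_1\otimes\cdots\otimes V_j\otimes\langle u\rangle$. There are at most $q^{ja^2}$ elements of order $p$ in $S_1\cdots S_j$. By Lemma \ref{tensor}, each has fixed space of codimension at least $a^{j-1}>ja^2+6$ in $M$. As in the proof of Proposition \ref{quasi}, $M$ has a 6-dimensional subspace $E$ none of whose nonzero vectors is fixed by such an element. Then $B$ is a Sylow subgroup of $N_v$ for all $v\in E^\sharp$. The orders of the groups $B$ for different $j$ differ by factors of at least $q$, so this contradicts (O4).

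\vspace{2mm}
\no{\bf Case ${\cal S}$. }
Here $H$ is almost simple with socle $\bar S$, where $S\le\Cl(V)$ is quasisimple and absolutely irreducible. Assume that (i) fails, so that Proposition \ref{quasi} applies. Its conclusion (a) is excluded by (O2).

Suppose first that $S=A_a$ and $V$ is the fully deleted permutation module. Then $Y=A_{a-50}$ fixes pointwise a nondegenerate subspace $E$ of dimension at least 40, so centralizes $\Cl(E)$. Since $|\Cl(E)|>50!\ge|C_H(Y)|$, we have $\Cl(E)\not\le H$. As $|H:Y|\le2a^{50}$, this contradicts (O1).

In all other cases, \cite[Theorem 7.1]{GS} shows that for $n>10$ the eigenspaces of non-identity elements of $H\cap PGL(V)$ have codimension at least $\frac12\sqrt n$. So $H$ has large support. Conclusion (d) of Proposition \ref{quasi} is now excluded by (\ref{orders}) and (O4).

In case (b) put $Y_0=A_{a-4}$ and $Y=A_{a-50}\le Y_0$, and let $Y'=A_{50}$ act on the remaining points. In case (c) put $Y_0=L_{m+10}$ and $Y=L_{m+20}$, and let $Y'$ be the complementary classical group, of dimension $2(m+20)$. In both cases $Y'$ centralizes $Y$, and $\langle Y_0,Y'\rangle=S$. As $0\ne C_V(Y_0)\le C_V(Y)$, the group $Y'$ acts nontrivially on $C_V(Y)$, which therefore has dimension at least 6. Also $Y$ fixes a nonzero linear form. By (O3) and (O1), $|H|\le|H:Y|^C$. But in case (b) we have $|H:Y|\le2a^{50}$ and $|H|\ge a!/2$, while in case (c) we have $|H:Y|\le s^{Ca}$ and $|H|\ge s^{a^2/3}$. This is the final contradiction. \hal

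Almost simple groups with exceptional or sporadic socle satisfy (i). It remains to consider product actions. Here $G\le L\wr S_k$ acts on $\O=\Delta^k$ with $k\ge2$, where $L$ is primitive on $\Delta$ of almost simple or simple diagonal type, and ${\rm soc}(G)={\rm soc}(L)^k$. We may assume that the stabilizer in $G$ of a coordinate induces $L$ on $\Delta$ \cite{Kov}.

Take $\a=(\delta,\ldots,\delta)$. Points of $\O$ correspond to partial transversals of $(\Delta\setminus\{\delta\})\times\{1,\ldots,k\}$. The group $H$ contains $({\rm soc}(L)_\delta)^k$, and ${\rm soc}(L)_\delta\ne1$. So there is an irredundant sequence of $k$ points in different parts, and $k<c$ by Lemma \ref{sets}(i).

For $\g\in\Delta\setminus\{\delta\}$, the $H$-orbit of $(\g,\delta,\ldots,\delta)$ has size $k\,|\g^{L_\delta}|$. Hence $L$ has at most $m$ different subdegrees, and the theorem holds for $L$ by what has been proved. As $H\le L_\delta\wr S_k$ with $k$ bounded, it holds for $G$.

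This completes the proof of Theorem \ref{main}.

\section{Proof of the corollaries}

We use the fact that the rank of a finite $r$-group $P$ is bounded in terms of $\rk_r(P)$, independently of $r$ \cite{Ros}.

\vspace{2mm}
\no{\it Proof of Corollary \ref{comp}. }
Let $X$ be a group with $\rk_r(X)$ bounded for all $r\ne p$, and take $r\in\{2,3,5\}\setminus\{p\}$. Let $\bar X$ be the quotient of $X$ by its largest $r$-soluble normal subgroup. The socle of $\bar X$ is a product of non-abelian simple groups of order divisible by $r$, and their number is bounded by the fact just quoted. By the Schreier property, $\bar X/{\rm soc}(\bar X)$ has a soluble subgroup of bounded index. So $X$ has boundedly many non-abelian composition factors of order divisible by $r$. Every non-abelian simple group has order divisible by 6 or 10, so $X$ has boundedly many non-abelian composition factors in all. This deals with Theorem \ref{main}(i).

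In cases (ii) and (iii), $H$ has a normal subgroup of bounded index which is a subdirect product of boundedly many normal subgroups of a group $X$. Here $X=L_\delta$, or $X$ is the group induced on $W_1$. In the first case the assertion for $X$ is clear from the structure of the stabilizers in (a)--(c). In the second, $X/SC_X(S)$ is soluble and $C_X(S)$ embeds in $GL_m(s)$, so the previous paragraph applies to $C_X(S)$. \hal

\no{\it Proof of Corollary \ref{rank}. }
Choose irreducible summands $V_1,V_2,\ldots$ of $V$ and vectors $v_i\in V_i$, such that $v_i$ is moved by the kernel of $G$ on $V_1\oplus\cdots\oplus V_{i-1}$. Continue until this kernel is trivial. The stabilizers of the vectors $v_1+\cdots+v_i$ strictly decrease, so there are at most $m$ steps. Thus $G$ embeds in a direct product of at most $m$ irreducible groups, each with at most $m$ orbit sizes. By Theorem \ref{linear}, $\rk_r(G)$ is bounded for every $r$, so all Sylow subgroups of $G$ have bounded rank. A finite group whose Sylow subgroups are $t$-generated is $(t+1)$-generated \cite{Gur,Luc}, and the result follows. \hal

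\no{\it Proof of Corollary \ref{chars}. }
By Gasch\"utz's theorem, $A=F(G)/\Phi(G)$ is a faithful completely reducible $G/F(G)$-module, and is complemented in $G/\Phi(G)$. So each linear character of $A$ extends to its inertia group, and the orbit sizes of $G/F(G)$ on the dual of $A$ are character degrees of $G$. Now apply Corollary \ref{rank}. \hal

\end{document}
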